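\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ad}{{\rm ad}}
\newcommand{\tg}{{\rm tg}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Env}{{\mathcal U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The Cup-Product Criterion for Mild Pro-$p$-Groups]{A Short Proof of the Cup-Product Criterion for Mild Pro-$p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11R34, 12G10, 20E18, 20F05, 20F14, 20F40}
\begin{abstract}
By an induction on the powers of an augmentation ideal, we give a
short proof of the cup-product criterion of Labute, Schmidt and
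Labute--Min\'a\v{c} for a pro-$p$-group to be mild. The proof is
the same for all primes $p$, and it establishes mildness in the
original Lie algebra sense. It uses no monomial orders, Poincar\'e
series, elimination theorem or Birkhoff--Witt theorem. The same
induction shows that the group has cohomological dimension $2$. We
also give a brief deduction of the theorem of Labute and
Min\'a\v{c} on mild Galois groups of $2$-extensions of $\Q$.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary proof of the
following theorem of Labute and Min\'a\v{c} (\cite{LM},
Theorem~1.1). Throughout, $p$ is any prime and $H^i(G)$ stands for
$H^i(G,\F_p)$. The word \emph{mild} has the meaning given to it in
\cite{LM}, which is recalled in Definition~\ref{def}.
\medskip

\begin{theorem}\label{main1}
Suppose that $G$ is a finitely generated pro-$p$-group with
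$H^2(G)\ne0$, and that $H^1(G)$ is the direct sum of subspaces $U$
and $V$ such that $U\cup U=0$ and the cup-product
$U\otimes V\rightarrow H^2(G)$ is onto. Then $G$ is mild, and
$\cd(G)=2$.
\end{theorem}
\medskip

The proof comes down to showing that the rows of the Jacobian
matrix of the relators are linearly independent. The hypothesis on
the cup-product turns a dependence relation among these rows into
one of lower degree, so that an induction applies. This is
Proposition~\ref{key}, whose proof takes a dozen lines. Applied to
a graded algebra it leads to mildness, and applied to $\F_p[[G]]$
it gives the cohomological dimension.

For a finite set $S$ of odd primes, write $G_S(2)$ for the Galois
group over $\Q$ of the largest $2$-extension that is unramified at
every place not in $S$, the infinite place included. The second
main result of \cite{LM} follows from Theorem~\ref{main1} and a
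computation of Hilbert symbols.
\medskip

\begin{theorem}\label{main2}
Every finite set $S_0$ of odd primes is contained in a finite set
$S$ of odd primes for which $G_S(2)$ is mild.
\end{theorem}
\medskip

For odd $p$, Theorem~\ref{main1} comes from the work of
Labute~\cite{La} and was put in cohomological form by
Schmidt~\cite{Sch1,Sch2}. To reach $p=2$, Labute and Min\'a\v{c}
determined the structure of free mixed Lie algebras, introduced
quadratic Lie algebras, proved an elimination theorem for them, and
compared the two kinds of algebra through Poincar\'e series.
Forr\'e~\cite{Fo} found a simpler approach by way of associative
algebras. One orders the monomials so that the leading terms of the
relators do not overlap, and then applies a theorem of
Anick~\cite{An}. G\"artner~\cite{Ga} and, recently, Efrat~\cite{Ef}
have extended that method to higher Massey products. These three
papers are the closest earlier work. For the cup-product criterion,
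Proposition~\ref{key} takes the place of the monomial order, of
Anick's theorem, and of the passage from the graded algebra to the
completed group algebra. We do not treat higher Massey products,
and we neither use nor reprove the structure theorem for arbitrary
mild groups in \cite{LM},~\S5. The only outside facts needed for
Theorem~\ref{main1} are the Magnus description of a completed group
algebra and the basic cohomology of pro-$p$-groups.

\section{Mixed Lie Algebras and Mild Groups}

This section only fixes definitions and notation, following
\cite{Laz}, \cite{La} and \cite{LM}. Let $F$ be the free
pro-$p$-group on $x_1,\ldots,x_d$ and put
$$
F_1=F,\qquad F_{n+1}=F_n^p[F,F_n],\qquad L_n=F_n/F_{n+1},\qquad
L=\oplus_{n\ge1}L_n.
$$
Commutators induce a Lie bracket on $L$, and $p$-th powers induce
maps $P:L_n\rightarrow L_{n+1}$, which are additive unless $p=2$
and $n=1$. With these operations $L$ is a mixed Lie algebra in the
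sense of Lazard. By the definition of $F_{n+1}$, it is generated by
$L_1$.

Let $\pi$ be an indeterminate of degree $1$. A homomorphism from a
mixed Lie algebra $\mathfrak g$ to a graded associative
$\F_p[\pi]$-algebra is a degree-preserving linear map $f$ such
that, for homogeneous $u$ and $v$,
$$
f([u,v])=f(u)f(v)-f(v)f(u),\qquad
f(Pu)=\begin{cases}
\pi f(u)+f(u)^2&\text{if $p=2$, $\deg u=1$},\\
\pi f(u)&\text{otherwise}.
\end{cases}
$$
The enveloping algebra $\Env(\mathfrak g)$ is the target of the
universal such map. For odd $p$, a mixed Lie algebra is a graded
Lie algebra over $\F_p[\pi]$, with $\pi$ acting as $P$, and
$\Env(\mathfrak g)$ is its usual enveloping algebra.

Take homogeneous elements $\rho_1,\ldots,\rho_m\in L$ of degree
$>1$. The ideal $\fr$ which they generate is the span of the
elements obtained from them by repeatedly applying $P$ and the
operators $\ad(v)$, $v\in L$ homogeneous. Thus $M=\fr/[\fr,\fr]$ is
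generated by the classes of the $\rho_k$ as a module over
$\Env(L/\fr)$, where $\pi$ acts as $P$ and $v$ acts as $\ad(v)$.
\medskip

\begin{definition}\label{def}
One calls $\rho_1,\ldots,\rho_m$ {\bf strongly free} if
\begin{enumerate}[\rm(i)]
\item $\Env(L/\fr)$ has no $\F_p[\pi]$-torsion, and
\item the classes of $\rho_1,\ldots,\rho_m$ form a basis of the
$\Env(L/\fr)$-module $M$.
\end{enumerate}
A pro-$p$-group is {\bf mild} if it has a minimal presentation
$F/(r_1,\ldots,r_m)$ in which the initial forms of the relators are
strongly free. Here the initial form of $r\in F_n\setminus F_{n+1}$
is its class in $L_n$.
\end{definition}
\medskip

Setting $x_i=1+X_i$ identifies $\Z_p[[F]]$ with the algebra of
non-commutative power series in $X_1,\ldots,X_d$ over $\Z_p$
(\cite{Ko}, Ch.~7). The graded algebra attached to the powers of
the ideal $\fm=(p,X_1,\ldots,X_d)$ is the free associative algebra
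$$
A=\F_p[\pi]\langle\xi_1,\ldots,\xi_d\rangle,
$$
where $\pi$ and $\xi_i$ are the classes of $p$ and $X_i$. The
binomial formula for $x^p-1$ and the identities
$$
xy-1=(x-1)+(y-1)+(x-1)(y-1),\qquad [x,y]-1=x^{-1}y^{-1}(xy-yx)
$$
show that $F_n\subseteq1+\fm^n$ and that $x\mapsto x-1$ induces a
homomorphism $\mu:L\rightarrow A$. Its values lie in
$\sum_iA\xi_i$.
\medskip

\begin{lemma}\label{env}
The map $\mu$ identifies $\Env(L/\fr)$ with
$A/(\mu(\rho_1),\ldots,\mu(\rho_m))$.
\end{lemma}
\begin{proof}
The algebra homomorphism $A\rightarrow\Env(L)$ that sends $\xi_i$
to the class of $x_i$ is onto, because $L_1$ generates $L$. The map
$\Env(L)\rightarrow A$ induced by $\mu$ is a left inverse to it, so
both are isomorphisms. A homomorphism defined on $L$ vanishes on
$\fr$ exactly when it vanishes on the $\rho_k$, and the lemma
follows from the universal property.
\end{proof}

\section{The Jacobian Matrix}

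In this section $E$ is either the free associative algebra on
$\xi_1,\ldots,\xi_d$ over a commutative ring $K$, or the algebra of
non-commutative power series in $\xi_1,\ldots,\xi_d$ over $K=\F_p$.
Let $f_1,\ldots,f_m\in E$ have constant term zero, and let
$B=E/(f_1,\ldots,f_m)$. For power series we divide by the closed
ideal.

An element $f\in E$ with constant term zero has a unique expression
$f=\sum_ia_i\xi_i$. Let $Df\in B^d$ be the image of the row
$(a_1,\ldots,a_d)$. Then
\begin{equation}\label{D}
D(af)=a\,Df\qquad(a\in E).
\end{equation}
The \emph{Jacobian matrix} $J$ is the $m\times d$ matrix over $B$
with rows $Df_1,\ldots,Df_m$. The next lemma is the familiar
starting point of the Golod--Shafarevich inequality \cite{GS}; see
\cite{AD} for an account of it.
\medskip

\begin{lemma}\label{rel}
A row $b\in B^d$ satisfies $\sum_ib_i\xi_i=0$ if and only if $b=eJ$
for some $e\in B^m$.
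\end{lemma}
\begin{proof}
The rows of $J$ satisfy the equation, since $f_k=0$ in $B$.
Conversely, if $b$ satisfies it, lifting the $b_i$ to $E$ shows
that $b=Df$ for some $f\in(f_1,\ldots,f_m)$. If $u,v\in E$ and
$v_0\in K$ is the constant term of $v$, then (\ref{D}) gives
$$
D(uf_kv)=v_0u\,Df_k+uf_k\,D(v-v_0)=v_0u\,Df_k\in B^mJ.
$$
In the polynomial case $f$ is a sum of elements $uf_kv$, and we are
done. In the power series case it is a limit of such sums, and we
use that $D$ is continuous and $B^mJ$ is compact.
\end{proof}
\medskip

Now let $K=\F_p$ and suppose that
$$
f_k=\sum_{i,j}c_{ijk}\,\xi_i\xi_j+(\text{terms of degree}\ge3).
$$
We say that the coefficients $c_{ijk}\in\F_p$ satisfy
\emph{condition} (C) if there is an index $s$ such that
\begin{enumerate}[\rm(C1)]
\item $c_{ijk}=0$ whenever $i\le s$ and $j\le s$;
\item the $m$ vectors $(c_{ijk})_{j\le s<i}$, $1\le k\le m$, are
linearly independent over $\F_p$.
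\end{enumerate}
Let $I=\sum_iB\xi_i$ be the augmentation ideal of $B$, and put
$I^0=B$. Congruences between rows are meant entry by entry.
\medskip

\begin{proposition}\label{key}
Assume {\rm(C)}. If $n\ge0$ and $e\in B^m$ satisfies $eJ\equiv0$
mod $I^{n+1}$, then $e\equiv0$ mod $I^n$.
\end{proposition}
\begin{proof}
Let $J'$ consist of the first $s$ columns of $J$. We prove by
induction on $n$ the stronger assertion that, for all $e\in B^m$,
$$
eJ'\equiv0\ \ {\rm mod}\ I^{n+1}\quad\Longrightarrow\quad
e\equiv0\ \ {\rm mod}\ I^n.
$$
For $n=0$ there is nothing to prove. Let $n\ge1$ and let
$eJ'\equiv0$ mod $I^{n+1}$. By induction, $e\equiv0$ mod $I^{n-1}$.
Fix $j\le s$ and define $b\in B^d$ by $b_i=\sum_kc_{ijk}e_k$. Since
$J_{kj}\equiv\sum_ic_{ijk}\xi_i$ mod $I^2$, we have
$$
\sum_ib_i\xi_i\equiv\sum_ke_kJ_{kj}\equiv0\ \ {\rm mod}\ I^{n+1}.
$$
As $I^{n+1}=\sum_iI^n\xi_i$, we can make the left side vanish by
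changing $b$ modulo $I^n$. Lemma~\ref{rel} therefore gives
$e'\in B^m$ with
$$
b\equiv e'J\ \ {\rm mod}\ I^n.
$$
By (C1) the first $s$ entries of $b$ are zero, so $e'J'\equiv0$ mod
$I^n$. By induction again, $e'\equiv0$ mod $I^{n-1}$. The entries
of $J$ lie in $I$, whence $b\equiv0$ mod $I^n$.

Thus $\sum_kc_{ijk}e_k\in I^n$ for all $i$ and all $j\le s$. By
(C2), each $e_k$ is an $\F_p$-linear combination of these sums, and
so lies in $I^n$.
\end{proof}

\section{Strongly Free Sequences}

\begin{theorem}\label{SF}
Let $\rho_1,\ldots,\rho_m\in L_2$ and write
$\mu(\rho_k)\equiv\sum_{i,j}c_{ijk}\xi_i\xi_j$ mod $\pi A$. If the
$c_{ijk}$ satisfy {\rm(C)}, then $\rho_1,\ldots,\rho_m$ is strongly
free.
\end{theorem}
\begin{proof}
Take $E=A$, $K=\F_p[\pi]$ and $f_k=\mu(\rho_k)$. Then
$B=\Env(L/\fr)$ by Lemma~\ref{env}. This algebra is graded, with
$B_n=0$ for $n<0$, and the entries of $J$ lie in $B_1$.
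Proposition~\ref{key} applies to $B/\pi B$, whose Jacobian matrix
is $J$ mod $\pi$. Since $B/\pi B$ is graded, the powers of its
augmentation ideal intersect in zero. Hence
\begin{equation}\label{modpi}
eJ\in\pi B^d\quad\Longrightarrow\quad e\in\pi B^m.
\end{equation}

(i) Because $B$ is graded, it is enough to show that $\pi a=0$ with
$a\in B_n$ forces $a=0$. We use induction on $n$, the case $n<0$
being trivial. The constant term of $a$ is an element of
$\F_p[\pi]$ killed by $\pi$, so it is zero, and
$a=\sum_ib_i\xi_i$ with $b\in(B_{n-1})^d$. Lemma~\ref{rel} gives
$\pi b=eJ$ for some $e$, and $e=\pi e'$ by (\ref{modpi}). Thus
$$
\pi(b-e'J)=0,
$$
and on taking homogeneous components we may suppose that
$e'\in(B_{n-2})^m$. By induction $b=e'J$, and so $a=0$ by
Lemma~\ref{rel}.

(ii) First, $e\mapsto eJ$ is injective on $B^m$. Indeed, if $eJ=0$
then $e=\pi e'$ by (\ref{modpi}), and $e'J=0$ by (i). Repeating
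this shows that $e\in\bigcap_n\pi^nB^m=0$.

Next put $\delta=D\circ\mu:L\rightarrow B^d$. If $u\in\fr$ and
$v\in L$ are homogeneous, then $\deg u>1$ and $\mu(u)$ is zero in
$B$. So (\ref{D}) gives
$$
\delta(Pu)=\pi\,\delta(u),\qquad
\delta([v,u])=\mu(v)\delta(u)-\mu(u)\delta(v)=\mu(v)\delta(u).
$$
The last expression vanishes when $v\in\fr$. Hence $\delta$ induces
a $B$-linear map $M\rightarrow B^d$, which takes the class of
$\rho_k$ to the $k$-th row of $J$. These rows are linearly
independent over $B$. The classes of the $\rho_k$ are therefore
independent as well, and they generate $M$.
\end{proof}
\medskip

\noindent{\bf Remark.} Reduction modulo $\pi$ and the map
$M\rightarrow B^d$ both come from \cite{La} and \cite{LM}. There
the reduction is justified by Poincar\'e series, and the
injectivity of the map is obtained from the Birkhoff--Witt theorem.
Knowing first that the rows of $J$ are independent makes both tools
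unnecessary.

\section{Zassenhaus Filtrations and Cohomological Dimension}

This section is not needed for mildness. For $x\in F$, let
$\varepsilon_{ij}(x)\in\F_p$ be the coefficient of $X_iX_j$ in the
power series $x$, reduced modulo $p$.
\medskip

\begin{theorem}\label{Zas}
Let $G=F/(r_1,\ldots,r_m)$ with $m\ge1$ and $r_k\in F_2$, and
suppose that the coefficients $c_{ijk}=\varepsilon_{ij}(r_k)$
satisfy {\rm(C)}. Let $I$ be the augmentation ideal of
$\Gamma=\F_p[[G]]$. Then
\begin{enumerate}[\rm(a)]
\item $\cd(G)=2$;
\item $\sum_{n\ge0}\dim(I^n/I^{n+1})\,t^n=1/(1-dt+mt^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebra $\Gamma$ is the quotient of the power series algebra
$\F_p[[F]]$ by the closed ideal generated by the elements
$f_k=r_k-1$ (\cite{Ko}, Ch.~7). As $r_k\in F_2$, the series $f_k$
has no terms of degree $<2$. So Section~3 applies with $B=\Gamma$
and $\xi_i=X_i$. Since $\bigcap_nI^n=0$, Lemma~\ref{rel} and
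Proposition~\ref{key} say that
$$
0\rightarrow\Gamma^m\xrightarrow{\ J\ }\Gamma^d\rightarrow\Gamma
\rightarrow\F_p\rightarrow0
$$
is exact. A resolution of $\F_p$ by finitely generated free
$\Gamma$-modules computes the cohomology of $G$ (\cite{Br}, \S4).
Here the matrices have entries in $I$, so $\dim H^2(G)=m$ and
$H^3(G)=0$. This proves (a).

For $n\ge1$ the same two results, with $I^{n+1}=\sum_iI^nX_i$, give
the exact sequence
$$
0\rightarrow(\Gamma/I^{n-1})^m\rightarrow(\Gamma/I^n)^d\rightarrow
\Gamma/I^{n+1}\rightarrow\F_p\rightarrow0.
$$
The numbers $a_n=\dim\Gamma/I^n$ thus satisfy $a_0=0$, $a_1=1$ and
$a_{n+1}-da_n+ma_{n-1}=1$, which is equivalent to (b).
\end{proof}
\medskip

\noindent{\bf Remark.} The proof of (b) applies without change to
the quotient of $\F_p\langle\xi_1,\ldots,\xi_d\rangle$ by the forms
$\sum_{i,j}c_{ijk}\xi_i\xi_j$. This algebra therefore has
Poincar\'e series $1/(1-dt+mt^2)$. In other words, $G$ is also mild
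with respect to the Zassenhaus filtration, which is the form of the
conclusion in \cite{Ga} and \cite{Ef}.

\section{Proof of Theorem~\ref{main1}}

It remains to see that the hypothesis is condition (C). This is the
classical relation between cup-products and relators (\cite{L},
Prop.~3), and we recall the argument.

Choose bases $\chi_1,\ldots,\chi_s$ of $U$ and
$\chi_{s+1},\ldots,\chi_d$ of $V$. Choose a minimal presentation
$G=F/R$ in which $x_1,\ldots,x_d$ are dual to
$\chi_1,\ldots,\chi_d$. Then $R\subseteq F_2$, and the
transgression
$$
\tg:{\rm Hom}(R/R^p[R,F],\F_p)\rightarrow H^2(G)
$$
is an isomorphism. The dimension $m$ of $H^2(G)$ is positive, and
it is finite because $U\otimes V$ maps onto $H^2(G)$. Let
$r_1,\ldots,r_m\in R$ lift a basis of $R/R^p[R,F]$. They form a
minimal system of generators of $R$ as a closed normal subgroup.
(For these facts see \cite{NSW}, Ch.~III, \S9.) Put
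$c_{ijk}=\varepsilon_{ij}(r_k)$.

Modulo $p$, the coefficient of $X_i$ in $x\in F$ is $\chi_i(x)$.
Multiplying power series, we find
$$
\varepsilon_{ij}(xy)=\varepsilon_{ij}(x)+\varepsilon_{ij}(y)
+\chi_i(x)\chi_j(y).
$$
So the coboundary of the cochain $\varepsilon_{ij}$ on $F$ is the
inflation of the cocycle $-\chi_i\cup\chi_j$. By the definition of
the transgression, $\tg(\varepsilon_{ij}|_R)=-\chi_i\cup\chi_j$.
Evaluating $-\tg^{-1}$ at $r_1,\ldots,r_m$, we get an isomorphism
$$
H^2(G)\cong\F_p^m,\qquad
\chi_i\cup\chi_j\mapsto(c_{ij1},\ldots,c_{ijm}).
$$
The hypothesis $U\cup U=0$ is now (C1). The products
$\chi_i\cup\chi_j=-\chi_j\cup\chi_i$ with $j\le s<i$ span $H^2(G)$,
so the matrix of the corresponding $c_{ijk}$ has rank $m$. This is
(C2).

Let $\rho_k$ be the class of $r_k$ in $L_2$. By the definition of
$\mu$ we have $\mu(\rho_k)\equiv\sum_{i,j}c_{ijk}\xi_i\xi_j$ mod
$\pi A$. This is not zero, by (C2), so $\rho_k$ is the initial form
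of $r_k$. Theorem~\ref{SF} shows that $G$ is mild, and
Theorem~\ref{Zas} that $\cd(G)=2$.\qed

\section{Proof of Theorem~\ref{main2} and Examples}

We verify the hypothesis of Theorem~\ref{main1} locally, in the
manner of Schmidt~\cite{Sch1,Sch2}. The observation that two
auxiliary primes can suffice is due to Forr\'e and
G\"artner~\cite{FG}; see also \cite{FHL} for odd $p$.

Let $S$ be a finite set of odd primes containing $3$, and let
$G=G_S(2)$. By Kummer theory, $H^1(G)$ is the group of square
classes of the positive integers $\equiv1$ mod $4$ whose prime
factors lie in $S$. It has the basis $(a_q)_{q\in S\setminus\{3\}}$,
where $a_q=q$ if $q\equiv1$ mod $4$ and $a_q=3q$ otherwise. We use
the classical bound of Shafarevich and Koch,
\begin{equation}\label{bound}
\dim H^2(G)\le|S|-1.
\end{equation}
It follows from the presentation of $G$ in \cite{Ko}, Theorem~11.10
and Example~11.12, which is also the arithmetic input of \cite{LM}.

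Restriction to the absolute Galois groups of the fields $\Q_q$
gives a linear map
$$
\lambda:H^2(G)\rightarrow\bigoplus_{q\in S}H^2(\Q_q,\F_2)=\F_2^S.
$$
It takes $a\cup b$ to the vector $h(a,b)$ of Hilbert symbols
$(a,b)_q$, $q\in S$, written additively (\cite{Se}, Ch.~XIV). The
pairing $h$ is defined, symmetric and bilinear on all of
$\Q^\times$. Let $(e_q)$ be the standard basis of $\F_2^S$. If
$\ell,q\in S$ are distinct and $\ell\equiv1$ mod $4$, the formula
for the tame symbol and quadratic reciprocity give
\begin{equation}\label{hilb}
h(\ell,\ell)=0,\qquad
h(\ell,q)=\begin{cases}
0&\text{if $\ell$ is a square mod $q$},\\
e_\ell+e_q&\text{otherwise}.
\end{cases}
\end{equation}

Now enlarge $S_0$ so that it contains $3$, $5$ and $7$. By
Dirichlet's theorem we can choose in turn distinct primes
$\ell,\ell'\equiv1$ mod $4$ outside $S_0$ such that
\begin{enumerate}[(a)]
\item $\ell$ is a square mod $3$ and a non-square modulo every
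other prime of $S_0$;
\item $\ell'$ is a square mod $7$ and mod $\ell$, and a non-square
mod $3$ and mod $5$.
\end{enumerate}
Take $S=S_0\cup\{\ell,\ell'\}$. Let $U$ be spanned by $\ell,\ell'$
and $V$ by the $a_q$ with $q\in S_0\setminus\{3\}$, so that
$H^1(G)=U\oplus V$. By (\ref{hilb}), $h$ vanishes on $U\times U$,
and
$$
h(\ell,a_q)=e_\ell+e_q\ \ (q\in S_0\setminus\{3\}),\qquad
h(\ell',5)=e_{\ell'}+e_5,\qquad h(\ell',21)=e_{\ell'}+e_3.
$$
These $|S|-1$ vectors correspond to the edges of a tree with vertex
set $S$, so they are linearly independent. Each is the image under
$\lambda$ of a product $u\cup v$ with $u\in U$ and $v\in V$. By
(\ref{bound}), these products form a basis of $H^2(G)$ and
$\lambda$ is injective. Hence $H^2(G)\ne0$, the map
$U\otimes V\rightarrow H^2(G)$ is onto, and $U\cup U=0$. By
Theorem~\ref{main1}, $G$ is mild.\qed
\medskip

\noindent{\bf Example 1.} For $S_0=\{3,5,7\}$, conditions (a) and
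(b) hold with $\ell=13$ and $\ell'=53$. So $G_S(2)$ is mild for
$S=\{3,5,7,13,53\}$. Here $d=m=4$, and Theorem~\ref{Zas} gives
$\dim I^n/I^{n+1}=(n+1)2^n$.
\medskip

\noindent{\bf Example 2.} The set $S=\{3,5,7,11,29\}$ was found by
Vogel (see \cite{LM}, \S8). Let $U$ be spanned by $5,29$ and $V$ by
$21,33$. By (\ref{hilb}), $h$ vanishes on $U\times U$, while
\begin{align*}
h(5,21)&=e_3+e_7,& h(5,33)&=e_3+e_5,\\
h(29,21)&=e_3+e_{29},& h(29,33)&=e_3+e_{11}.
\end{align*}
These four vectors are independent, and the argument above shows
that $G_S(2)$ is mild.

\begin{thebibliography}{99}

\bibitem{An} D. Anick, \emph{Non-commutative graded algebras and
their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem{AD} D. Anick and W. Dicks, \emph{A mnemonic for the
graded-case Golod--Shafarevich inequality}, arXiv:1508.03231.

\bibitem{Br} A. Brumer, \emph{Pseudocompact algebras, profinite
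groups and class formations}, J. Algebra \textbf{4} (1966),
442--470.

\bibitem{Ef} I. Efrat, \emph{Mild pro-$p$ groups and ordered
monoids}, arXiv:2604.25789.

\bibitem{FHL} J. Feuerpfeil, O. Hamza and D. Lim, \emph{Tame Galois
groups, linking numbers and mildness}, arXiv:2606.01083.

\bibitem{Fo} P. Forr\'e, \emph{Strongly free sequences and
pro-$p$-groups of cohomological dimension $2$}, J. Reine Angew.
Math. \textbf{658} (2011), 173--192.

\bibitem{FG} P. Forr\'e and J. G\"artner, \emph{A remark on the
existence of $K(\pi,1)$'s over the rationals}, preprint,
Heidelberg, 2009.

\bibitem{Ga} J. G\"artner, \emph{Higher Massey products in the
cohomology of mild pro-$p$-groups}, J. Algebra \textbf{422} (2015),
788--820.

\bibitem{GS} E. S. Golod and I. R. Shafarevich, \emph{On the class
field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964),
261--272.

\bibitem{Ko} H. Koch, \emph{Galois Theory of $p$-Extensions},
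Springer, 2002.

\bibitem{L} J. Labute, \emph{Classification of Demushkin groups},
Canad. J. Math. \textbf{19} (1967), 106--132.

\bibitem{La} J. Labute, \emph{Mild pro-$p$-groups and Galois groups
of $p$-extensions of $\Q$}, J. Reine Angew. Math. \textbf{596}
(2006), 155--182.

\bibitem{LM} J. Labute and J. Min\'a\v{c}, \emph{Mild
pro-$2$-groups and $2$-extensions of $\Q$ with restricted
ramification}, J. Algebra \textbf{332} (2011), 136--158.

\bibitem{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques},
Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg,
\emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{Sch1} A. Schmidt, \emph{Rings of integers of type
$K(\pi,1)$}, Doc. Math. \textbf{12} (2007), 441--471.

\bibitem{Sch2} A. Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen
markierter arithmetischer Kurven}, J. Reine Angew. Math.
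\textbf{640} (2010), 203--235.

\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\end{thebibliography}
\end{document}
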